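\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{\bf\large EDGEWORTH EXPANSIONS AND SHARP BERRY--ESSEEN RATES
FOR GENERALIZED $U$-STATISTICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a generalized $U$-statistic of principal degree $d$ whose principal
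support graphs are connected. For every integer $1\le s\le d$, we prove that a
moment of order $s+2$ yields an Edgeworth expansion with remainder
$O(n^{-s/2})$, without any Cram\'er condition. Neither the order of the moment
nor the range of $s$ can be improved. In particular, the Berry--Esseen rate
$n^{-1/2}$ holds under a third moment. Under a fourth moment and for $d\ge2$,
the rate $n^{-1}$ holds if and only if an explicit constant vanishes, as it
does for all even $d$. We also obtain the rates $n^{-1/2}$ and $n^{-1}$ for
nonnormal limits when at least one principal support graph is connected.
Subgraph counts in graphon and Erd\H{o}s--R\'enyi random graphs are treated as
applications.

\noindent\textbf{MSC:} Primary 60F05; secondary 05C80, 62E20.
\end{abstract}

\section{Introduction}

Let $(X_i)_{i\ge1}$ be i.i.d.\ variables attached to the vertices of the
complete graph on $\mathbb N$, and let $Y_{i,j}=Y_{j,i}$ be i.i.d.\ variables
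attached to its edges, independent of the $X_i$. A \emph{kernel of order $k$}
is a real measurable function $f$ of the vertex and edge variables of $k$
vertices that is invariant under relabelling these vertices. We write $f(A)$
for its value on a $k$-element set $A$. With $[n]=\{1,\dots,n\}$, the
generalized $U$-statistic and its standardization are
\[
 S_{n,k}(f)=\sum_{A\subset[n],\,|A|=k}f(A),\qquad
 T_n=\frac{S_{n,k}(f)-\E S_{n,k}(f)}{\sigma_n},
\]
where $n\ge k$ and $\sigma_n^2=\Var S_{n,k}(f)$. Let $\Phi$ and $\phi$ be the
standard normal distribution function and density, and put
$\Delta_n=\sup_z|\P[T_n\le z]-\Phi(z)|$.

Janson and Nowicki \cite{JN} showed that $T_n$ has a limit law, governed by
certain graphs on $d$ vertices. These are the principal support graphs of $f$,
and $d$ is its principal degree (see Section~2). The limit is normal if all
these graphs are connected. In that case Zhang \cite{Zh} proved by Stein's
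method that $\Delta_n=O(n^{-1/2})$ when $\E f^4<\infty$. The same paper gives
$\Delta_n=O(n^{-1})$ under two further assumptions: $f$ does not depend on the
$X_i$, and no principal support graph has a cut vertex.

To our knowledge these are still the best general rates for $d\ge2$. Related
Kolmogorov bounds under fourth moments are given in \cite{PS,Do}, and
\cite{LP} gives the rate $n^{-1/(2+4k)}$ by cumulants. Slower rates that also
apply to multivariate or nonnormal limits appear in \cite{KR,HAO}. Edgeworth
expansions are known for asymptotically linear statistics under Cram\'er's
condition \cite{BGZ,BlG}. For nondegenerate network moments, sparsity can
replace that condition \cite{ZX}.

Our purpose is to describe the law of $T_n$ down to the scale $n^{-d/2}$, at
which atoms can appear. Theorem~\ref{thm:main} gives an expansion with
remainder $O(n^{-s/2})$ for every $s\le d$, assuming only connectedness and
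$\E|f|^{s+2}<\infty$. The case $s=1$ lowers the moment condition in \cite{Zh}
from four to three. The case $s=2$ replaces the two further assumptions of
\cite{Zh} by a necessary and sufficient one. The case $s=3$ gives the rate
$n^{-3/2}$ for a class of kernels. We also give rates for nonnormal limits, a
case left aside in \cite{Zh}.

We work with characteristic functions, and several ingredients are borrowed.
Decoupling by the Cauchy--Schwarz inequality goes back to Weyl and, for
statistics, to G\"otze \cite{G79}. Berkowitz \cite{Be} and Sah and Sawhney
\cite{SS} combined it with a Taylor expansion of the remaining terms to prove
local limit theorems for polynomials in edge indicators. Splitting the sample
into blocks to handle polynomial factors is familiar from \cite{BGZ,BG}, and
graphical expansions of cumulants are standard \cite{FMN}. For nonnormal
limits we use G\"otze's method of splitting weights \cite{G85,GNU}. The main
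new point is to decouple along a spanning tree inside many disjoint blocks,
whose size depends on the frequency. This produces a sum of independent
variables at every frequency up to $cn^{d/2}$, for an arbitrary kernel with
three moments.

The results are stated in Section~2 and applied to random graphs in Section~3.
Section~4 contains the bounds for characteristic functions. The main theorems
are proved in Section~5 and the remaining results in Section~6. Three lemmas
are proved in the appendix.

\section{Main results}

Throughout, $f$ is square integrable and not almost surely constant. For
$A\subset\mathbb N$ let $\cF_A=\sigma(X_i,Y_{i,j}:i,j\in A)$. By independence,
conditioning on $\cF_A$ and then on $\cF_B$ is the same as conditioning on
$\cF_{A\cap B}$.

For a vertex or an edge $a$, let $\E_a$ denote integration over the single
variable attached to $a$. A kernel $g$ has the orthogonal Hoeffding
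decomposition
\[
 g(A)=\sum_{I\subset A,\ E\subset\binom A2}g(A)_{I,E},\qquad
 g(A)_{I,E}=\prod_{a\in I\cup E}(1-\E_a)\prod_{a\notin I\cup E}\E_a\ g(A).
\]
Each of these projections is bounded on every $L^p$, $1\le p\le\infty$. The
graph of the component $g(A)_{I,E}$ has edge set $E$, and its vertices are the
elements of $I$ and the endpoints of $E$. The graphs of the nonzero components
are the \emph{support graphs} of $g$. We call $g$ \emph{degenerate} if they
all have vertex set $A$, or equivalently if
$\E\{g(A)\mid\cF_B\}=0$ whenever $A\not\subset B$.

Let $h_\ell([\ell])$ be the sum of the components of $f([k])$ whose graphs
have vertex set $[\ell]$. This defines a degenerate kernel $h_\ell$ of order
$\ell$. The \emph{principal degree} is $d=\min\{\ell\ge1:h_\ell\ne0\}$. We
write $h=h_d$ and call its support graphs the \emph{principal support graphs}
of $f$. Then
\begin{equation}\label{eq:T}
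 T_n=\sum_{\ell=d}^k a_{n,\ell}S_{n,\ell}(h_\ell),\quad
 a_{n,\ell}=\frac1{\sigma_n}\binom{n-\ell}{k-\ell},\quad
 \sigma_n^2=\sum_{\ell=d}^k\binom{n-\ell}{k-\ell}^2\binom n\ell\|h_\ell\|_2^2.
\end{equation}
Thus $n^{\ell-d/2}a_{n,\ell}$ is a positive analytic function of $1/n$ near
$0$, and $n^{d/2}a_{n,d}\to\sqrt{d!}/\|h\|_2$.

For $d\ge2$ and $f\in L^3$ we define a constant $\gamma$. If $d$ is even, let
$\gamma=0$. If $d=2m+1$, take disjoint $m$-element sets $I_1,I_2,I_3$ and a
further vertex $o$, and let
\begin{equation}\label{eq:gamma}
 \gamma=\frac{(d!)^{3/2}}{(m!)^3\|h\|_2^3}\,
 \E\bigl\{h(\{o\}\cup I_1\cup I_2)\,h(\{o\}\cup I_2\cup I_3)\,
 h(\{o\}\cup I_3\cup I_1)\bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that all principal support graphs of $f$ are connected. Let $s$ be an
integer with $1\le s\le d$ and $\E|f|^{s+2}<\infty$. There are polynomials
$Q_1,\dots,Q_{s-1}$, independent of $n$, such that
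\begin{equation}\label{eq:main}
 \sup_{z\in\R}\Bigl|\P[T_n\le z]-\Phi(z)
 -\phi(z)\sum_{j=1}^{s-1}n^{-j/2}Q_j(z)\Bigr|\le Cn^{-s/2},
\end{equation}
where $C$ depends only on $k$ and $\|f\|_{s+2}/\|h\|_2$. If $s\ge2$, then
$Q_1(z)=\gamma(1-z^2)/6$. If $d$ is even, then $Q_j=0$ for every odd $j$.
\end{theorem}

The $Q_j$ are given by \eqref{eq:L} and \eqref{eq:Q} below. The underlying
variables may be discrete. Since $\sup_z|(1-z^2)\phi(z)|=\phi(0)$, the cases
$s=1,2$ give the following.

\begin{corollary}\label{cor:rate}
Suppose that all principal support graphs are connected. If $\E|f|^3<\infty$,
then $\Delta_n\le Cn^{-1/2}$. If $d\ge2$ and $\E f^4<\infty$, then
\[
 \Bigl|\Delta_n-\frac{|\gamma|}{6\sqrt{2\pi n}}\Bigr|\le\frac Cn .
\]
In the latter case, $\Delta_n=O(n^{-1})$ if and only if $\gamma=0$.
\end{corollary}

\begin{remark}
The edges between $I_1$ and $I_2$ occur in only one factor of
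\eqref{eq:gamma}. Hence $\gamma=0$ unless $d$ is odd and some principal
support graph has a vertex whose removal leaves two sets of $(d-1)/2$ vertices
with no edge between them. Corollary~\ref{cor:rate} therefore contains
Theorems~2.3 and~2.4 of \cite{Zh}. Under the same moment condition, it improves
$n^{-1/2}$ to $n^{-1}$ in every case where this is possible. For $d=1$ our
bound is of the classical kind, and \cite[Theorem~2.1]{Zh} has the advantage
of an explicit constant.
\end{remark}

With more connectivity, the term of order $n^{-1}$ vanishes as well.

\begin{theorem}\label{thm:three}
Suppose that $f$ does not depend on the $X_i$, that $\E|f|^5<\infty$, and that
$d\ge3$. If every principal support graph is connected after the deletion of
any set of at most two vertices, then $\Delta_n\le Cn^{-3/2}$.
\end{theorem}

A single vertex counts as connected, so the triangle is allowed here. The next
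result shows that Theorem~\ref{thm:main} is sharp in two respects.

\begin{proposition}\label{prop:sharp}
Let $1\le s\le d$. Among the square integrable kernels of principal degree $d$
with connected principal support graphs, there exist
\begin{enumerate}
\item[(i)] a bounded kernel for which $T_n$ has an atom of mass at least
$cn^{-d/2}$;
\item[(ii)] for each $q<s+2$, a kernel in $L^q$ for which \eqref{eq:main}
fails for every choice of $C$ and of the polynomials.
\end{enumerate}
\end{proposition}

We now allow disconnected principal support graphs. By
\cite[Theorems~2 and~3]{JN}, $T_n$ converges in distribution to a random
variable $Z$, which in general is not normal.

\begin{theorem}\label{thm:nonnormal}
Suppose that at least one principal support graph is connected. Then $Z$ has a
bounded density, and
\[
 \sup_{z\in\R}\bigl|\P[T_n\le z]-\P[Z\le z]\bigr|\le Cn^{-s/2}
\]
with $C$ independent of $n$, in each of the following cases:
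\begin{enumerate}
\item[(i)] $s=1$ and $\E|f|^3<\infty$;
\item[(ii)] $s=2$, $d$ is even and $\E f^6<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The connectedness hypothesis cannot simply be dropped. Let $f=X_1X_2$ with
standard normal $X_i$. Then $\sqrt2\,T_n$ has the law of
$\sqrt{1-1/n}\,\{\chi^2_1-\chi^2_{n-1}/(n-1)\}$, with independent chi-squared
variables. So $\P[\sqrt2\,T_n<-1]\ge cn^{-1/4}$, whereas $\sqrt2\,Z\ge-1$. We
do not claim that the sixth moment in (ii) is necessary.
\end{remark}

\section{Applications}

\subsection{Subgraph counts in graphon random graphs}

Let $\kappa:[0,1]^2\to[0,1]$ be symmetric and measurable, and let all $X_i$
and $Y_{i,j}$ be uniform on $[0,1]$. The random graph $\mathbb G(n,\kappa)$
has edge indicators $\xi_{i,j}=\one\{Y_{i,j}\le\kappa(X_i,X_j)\}$. The number
of copies of a graph $F$ with $k$ vertices is $S_{n,k}(f)$, where
\[
 f([k])=\sum_{H\cong F}\ \prod_{e\in E(H)}\xi_e
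\]
and $H$ runs over graphs on $[k]$. The graphon $\kappa$ is \emph{$F$-regular}
if $\E\{f([k])\mid X_1\}$ is constant. If it is not, the rate $n^{-1/2}$ is
proved in \cite{Zh}. If it is, Bhattacharya, Chatterjee and Janson \cite{BCJ}
identified the limit as the sum of a normal variable and an independent
weighted sum of centered chi-squared variables. We obtain a rate in their
theorem.

\begin{theorem}\label{thm:graphon}
Suppose that $F$ has an edge, that $0<\kappa<1$ almost everywhere, and that
$\kappa$ is $F$-regular. Then the standardized number $T_n$ of copies of $F$
and its limit $Z$ satisfy $\sup_z|\P[T_n\le z]-\P[Z\le z]|\le Cn^{-1}$.
\end{theorem}

\subsection{Induced subgraph counts in Erd\H{o}s--R\'enyi graphs}

Let $\kappa\equiv\rho\in(0,1)$ and $k\ge3$, and let $T_n$ be the standardized
number of induced copies of $F$. Let $\bar e,\bar s,\bar t$ be the numbers of
edges, 2-stars (not necessarily induced) and triangles of $F$, divided by
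$\binom k2$, $3\binom k3$ and $\binom k3$ respectively. If $\bar e\ne\rho$,
then $\Delta_n=O(n^{-1})$ by \cite{Zh}. In the next two cases, \cite{Zh} gives
the upper bounds $O(n^{-1/2})$ and $O(n^{-1})$. We find the exact constant in
the first and improve the order in the second.

\begin{theorem}\label{thm:induced}
Let $\bar e=\rho$, and put $\alpha=\sqrt{\rho(1-\rho)}\,(\bar s-\rho^2)$ and
$\beta=\bar t-3\rho\bar s+2\rho^3$.
\begin{enumerate}
\item[(i)] If $\bar s\ne\rho^2$, then
$\displaystyle\Delta_n=\sqrt{\frac3{\pi n}}\,
\frac{|\alpha|^3}{(3\alpha^2+\beta^2)^{3/2}}+O(n^{-1})$.
\item[(ii)] If $\bar s=\rho^2$ and $\bar t\ne\rho^3$, then
$\Delta_n=O(n^{-3/2})$.
\end{enumerate}
\end{theorem}

\section{New bounds for characteristic functions}

From now on $c$ and $C$ are positive constants that do not depend on $n$ or
$t$ and may change between occurrences. We take $n$ sufficiently large, since
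the results of Section~2 extend to the remaining $n$ on enlarging $C$. Put
\[
 t_n=(\log n)^{2d}.
\]

\subsection{The bounds}

We use the following condition on a kernel $g$, with a constant $\tau\ge1$.
\begin{enumerate}
\item[(A)] The kernel $g$ is degenerate of order $d$, $\|g\|_3\le\tau$, and
there is a tree $\Gamma$ on $[d]$ such that
$g^\Gamma=\prod_{e\in E(\Gamma)}(1-\E_e)g([d])$ satisfies
$\|g^\Gamma\|_2\ge1/\tau$.
\end{enumerate}
Here $g^\Gamma$ is the sum of the components whose graphs contain $\Gamma$.
So if $f\in L^3$ has a connected principal support graph, then $h$ satisfies
(A), with $\Gamma$ a spanning tree of that graph. If all principal support
graphs are connected and $\|h\|_2=1$, we use the component of largest norm,
and $\tau$ then depends only on $k$ and $\|f\|_3$.

A random variable has \emph{degree at most $k$} if it is a finite sum of
integrable variables, each $\cF_A$-measurable for some $A$ with $|A|\le k$.

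\begin{theorem}\label{thm:cf}
Let $g$ satisfy \textup{(A)}. There is $\eta=\eta(d,\tau)>0$ with the
following property. Let $B\subset\mathbb N$ be finite, and let
$W=\sum_{|A|=d}c_Ag(A)$ be a finite sum with real coefficients such that
$c_A=u$ for all $A\subset B$, where $u^2\le\eta$. If $q\ge0$ and
$\zeta_1,\dots,\zeta_q\in L^q$ have degree at most $k$, then
\[
 \bigl|\E\{\zeta_1\cdots\zeta_q\,e^{\ii W}\}\bigr|
 \le C\exp\bigl(-c|B||u|^{2/d}\bigr)\prod_{i=1}^q\|\zeta_i\|_q ,
\]
where $c$ and $C$ depend only on $d,\tau,k,q$.
\end{theorem}

\begin{theorem}\label{thm:high}
Suppose that at least one principal support graph is connected and that
$f\in L^p$ for an integer $p\ge3$. There is $c_0>0$ such that
\[
 |\E e^{\ii tT_n}|\le C(\log n)^{dp}\,n^{-p/2}
 \qquad\text{for } t_n\le|t|\le c_0n^{d/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:smooth}
Suppose that at least one principal support graph is connected, that
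$1\le s\le d$, and that $f\in L^{s+2}$. Let $\Psi$ be the distribution
function of a finite signed measure of total mass one whose Fourier transform
satisfies $|\widehat\Psi(t)|\le C\exp(-c|t|^{2/d})$. Then
\[
 \sup_z|\P[T_n\le z]-\Psi(z)|
 \le\int_{-t_n}^{t_n}\frac{|\E e^{\ii tT_n}-\widehat\Psi(t)|}{|t|}\,dt
 +Cn^{-s/2}.
\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:cf}}

We need two lemmas. The first is proved in the appendix.

\begin{lemma}\label{lem:mom}
If $g$ is a degenerate kernel of order $\ell$ and $p\ge2$, then every finite
sum with real coefficients satisfies
$\|\sum_Ac_Ag(A)\|_p\le C_{p,\ell}\|g\|_p(\sum_Ac_A^2)^{1/2}$.
\end{lemma}

A \emph{grid} is a family of disjoint sets $V_{a,j}\subset\mathbb N$,
$a\in[d]$, $j\in[R]$, of a common size $m\ge1$. Its \emph{rows} are
$V_a=\bigcup_jV_{a,j}$, its \emph{columns} are $\bigcup_aV_{a,j}$, and its
union is denoted by $V$. A \emph{transversal} is a $d$-element set with one
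vertex in each row.

\begin{lemma}\label{lem:grid}
Let $g$ satisfy \textup{(A)}. Given a grid, let
\[
 W=u\sum_{A\text{ transversal}}g(A)+\sum_{a=1}^dW_a,
\]
where $W_a$ is real and $\cF_{V_a^c}$-measurable. There are $\eta,c>0$,
depending only on $d$ and $\tau$, such that
\[
 |\E\{e^{\ii W}\mid\cF_{V^c}\}|\le\exp(-cRu^2m^d)
 \qquad\text{whenever } u^2m^d\le\eta .
\]
\end{lemma}

\begin{proof}
First let $d\ge2$. For an edge $e=\{a,b\}$ of $\Gamma$, let
\[
 \mathbf Y_e=(Y_{v,w}:v\in V_{a,j},\ w\in V_{b,j},\ j\in[R]).
\]
These families are disjoint and involve only edges within columns. Take
independent copies $\mathbf Y_e'$. Let $\nabla_eW$ be $W$ minus its value with
$\mathbf Y_e$ replaced by $\mathbf Y_e'$. Integrating over $\mathbf Y_e$ first
and using the Cauchy--Schwarz inequality gives
$|\E\{e^{\ii W}\mid\cF_{V^c}\}|^2\le\E\{e^{\ii\nabla_eW}\mid\cF_{V^c}\}$.
Iterating, with $\nabla=\prod_{e\in E(\Gamma)}\nabla_e$, we get
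\[
 |\E\{e^{\ii W}\mid\cF_{V^c}\}|^{2^{d-1}}
 \le\E\{e^{\ii\nabla W}\mid\cF_{V^c}\}.
\]

The operator $\nabla$ annihilates every variable that does not involve all the
families $\mathbf Y_e$. Thus $\nabla W_a=0$, since $a$ lies on an edge of
$\Gamma$. Since $\Gamma$ is connected, $\nabla g(A)=0$ for each transversal
$A$ that is not contained in one column. Hence $\nabla W=\sum_{j=1}^RZ_j$,
where $Z_j$ is the sum of $u\nabla g(A)$ over the $m^d$ transversals in column
$j$. The $Z_j$ are i.i.d., centered and independent of $\cF_{V^c}$, so
\begin{equation}\label{eq:dec}
 |\E\{e^{\ii W}\mid\cF_{V^c}\}|^{2^{d-1}}\le|\E e^{\ii Z_1}|^R.
\end{equation}
For $d=1$, \eqref{eq:dec} holds directly, with $\nabla$ the identity in the
definition of $Z_1$.

Put $\lambda=|u|m^{d/2}$. Lemma~\ref{lem:mom} gives $\|Z_1\|_3\le C\lambda$.
Integrating out the copies $\mathbf Y'_e$ turns $Z_1$ into a sum of $m^d$
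orthogonal copies of $ug^\Gamma$, so $\E Z_1^2\ge\lambda^2/\tau^2$. For
sufficiently small $\lambda$ it follows that
\[
 |\E e^{\ii Z_1}|\le1-\tfrac12\E Z_1^2+\tfrac16\E|Z_1|^3
 \le\exp\{-\lambda^2/(4\tau^2)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
We may assume $u\ne0$. Partition $B$ into $L=kq+1$ parts $B_1,\dots,B_L$ whose
sizes differ by at most one. The operators $P_l=\E\{\cdot\mid\cF_{B_l^c}\}$
commute. With $\eta$ from Lemma~\ref{lem:grid}, put
\begin{equation}\label{eq:m}
 m=\lfloor(\eta/u^2)^{1/d}\rfloor\ge1,
 \qquad\text{so that}\qquad 2^{-d}\eta\le u^2m^d\le\eta .
\end{equation}
The set $B_l$ contains a grid with
$\lfloor|B_l|/(dm)\rfloor\ge c|B||u|^{2/d}-2$ columns. A $d$-element set that
is not a transversal misses a row. Hence Lemma~\ref{lem:grid} gives
\begin{equation}\label{eq:Pl}
 |P_le^{\ii W}|\le C\exp(-c|B||u|^{2/d}),
\end{equation}
a bound that is trivial if there are no columns.

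Write $\zeta_i=\sum_{J\subset[L]}\zeta_{i,J}$, where
$\zeta_{i,J}=\prod_{l\in J}(1-P_l)\prod_{l\notin J}P_l\,\zeta_i$. A set of at
most $k$ vertices meets at most $k$ parts, so $\zeta_{i,J}=0$ if $|J|>k$.
Otherwise $\|\zeta_{i,J}\|_q\le2^k\|\zeta_i\|_q$. For every nonzero product
$\prod_i\zeta_{i,J_i}$ there is thus an $l\notin\bigcup_iJ_i$, and the product
is $\cF_{B_l^c}$-measurable. Apply \eqref{eq:Pl} and H\"older's inequality to
each product.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:high} and Corollary \ref{cor:smooth}}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Take $g=h$ and $u=ta_{n,d}$, and choose $c_0$ so that $u^2\le\eta$. Define $m$
by \eqref{eq:m} and let $R=\lceil(\log n)^2\rceil$. Since
$m\le Cn|t|^{-2/d}\le Cn(\log n)^{-4}$, a grid with these parameters fits in
$[n]$.

Write $tT_n=W+U$, where $U$ collects the terms $ta_{n,\ell}h_\ell(A)$ for
which $\ell>d$ and $A$ meets every row. For each $\ell$ there are at most
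$(Rm)^dn^{\ell-d}$ such sets. By Lemma~\ref{lem:mom},
\[
 \|U\|_p^2\le C\sum_{\ell>d}u^2n^{2(d-\ell)}(Rm)^dn^{\ell-d}\le CR^d/n .
\]
Taylor's formula now gives
\[
 |\E e^{\ii tT_n}|\le\sum_{q=0}^{p-1}|\E\{U^qe^{\ii W}\}|+C(R^d/n)^{p/2}.
\]

Expand $U^q$ into at most $Cn^{kp}$ monomials. Each has $L^1$ norm at most $C$
and involves at most $kp$ vertices. For a given monomial, delete the columns
that contain these vertices. Every term of $W$ either is $uh(A)$ for a
transversal of the smaller grid, or misses one of its rows. So
Lemma~\ref{lem:grid} applies to the smaller grid, and the monomial is
measurable with respect to the conditioning $\sigma$-field. Therefore
$|\E\{U^qe^{\ii W}\}|\le Cn^{kp}e^{-c(R-kp)}\le Cn^{-p/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
By Fourier inversion, $\Psi'$ is bounded. Esseen's inequality
\cite[Section~XVI.3]{Fe} bounds the supremum, for every $M>0$, by
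\[
 \frac1\pi\int_{-M}^M\frac{|\E e^{\ii tT_n}-\widehat\Psi(t)|}{|t|}\,dt
 +\frac{24\|\Psi'\|_\infty}{\pi M}.
\]
Take $M=c_0n^{d/2}$. On $t_n\le|t|\le M$, use Theorem~\ref{thm:high} with
$p=s+2$ and the decay of $\widehat\Psi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:three} and
\ref{thm:nonnormal}}

\subsection{Diagrams and the polynomials $Q_j$}

A \emph{diagram} is a tuple $\bA=(A_1,\dots,A_r)$ of sets of sizes
$\ell_i\in[d,k]$, with union $[v]$ for some $v$, in which every $x\in[v]$ has
multiplicity $\mu_x=\#\{i:x\in A_i\}\ge2$. We call $A_i$ \emph{principal} if
$\ell_i=d$. There are at most $(kr)^{kr}$ diagrams with $r$ sets. The
\emph{excess} and the \emph{weight} of $\bA$ are
\begin{equation}\label{eq:ex}
 \ex=\sum_x(\mu_x-2)+\sum_i(\ell_i-d)=2\sum_i\ell_i-2v-rd,\qquad
 \omega_n(\bA)=\binom nv\prod_ia_{n,\ell_i}.
\end{equation}
By \eqref{eq:T},
\begin{equation}\label{eq:omega}
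 \omega_n(\bA)\le C^rn^{-\ex/2},\qquad
 \omega_n(\bA)=\sum_{j\ge0}\omega^{(j)}(\bA)\,n^{-j/2},
\end{equation}
where $\omega^{(j)}(\bA)=0$ unless $j-\ex$ is even and nonnegative.

Call exponents $m_i\in[1,\infty]$ \emph{admissible} if
$\sum_{i:x\in A_i}1/m_i\le1$ for every $x$. Finner's generalization of
H\"older's inequality \cite{Fi} states that
$\E\prod_i|\zeta_i|\le\prod_i\|\zeta_i\|_{m_i}$ for functions $\zeta_i$ of
independent variables, provided that for each variable the numbers $1/m_i$ of
the functions involving it sum to at most one. It therefore applies to
$\cF_{A_i}$-measurable $\zeta_i$ with admissible exponents. The joint cumulant
\[
 \cum(\zeta_1,\dots,\zeta_r)
 =\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\prod_{i\in J}\zeta_i ,
\]
where $\pi$ runs over the partitions of $[r]$, then satisfies
\begin{equation}\label{eq:finner}
 |\cum(\zeta_1,\dots,\zeta_r)|\le r^r\prod_i\|\zeta_i\|_{m_i}.
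\end{equation}
The exponents $m_i^*=\max_{x\in A_i}\mu_x$ are admissible and lie in
$[2,\ex+2]$. Moreover,
\[
 \sum_i\Bigl(\frac12-\frac1{m_i^*}\Bigr)
 \le\sum_i\sum_{x\in A_i}\Bigl(\frac12-\frac1{\mu_x}\Bigr)
 =\frac12\sum_x(\mu_x-2),
\]
and therefore
\begin{equation}\label{eq:share}
 n^{-\ex/2}\le\prod_in^{1/m_i^*-1/2-(\ell_i-d)/2}.
\end{equation}

The next two lemmas are proved in the appendix. The second is an inequality of
Rosenthal type; see \cite{GLZ} for ordinary $U$-statistics.

\begin{lemma}\label{lem:diag}
Let $\bA$ be a diagram with $r\ge3$. Let $g_i\in L^{m_i}$ be degenerate
kernels of orders $\ell_i$, with admissible exponents $m_i$. Suppose that all
support graphs of $g_i$ are connected whenever $\ell_i=d$, and that
$\cum(g_1(A_1),\dots,g_r(A_r))\ne0$.
\begin{enumerate}
\item[(i)] We have $r\le3\,\ex$.
\item[(ii)] If $d\ge2$ and $\ex=1$, then $d$ is odd and $\bA$ consists of
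three sets arranged as in \eqref{eq:gamma}.
\item[(iii)] If $g_i=h_{\ell_i}$ and $f$ is as in Theorem~\ref{thm:three},
then $\ex\ge3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ros}
If $g$ is a degenerate kernel of order $d$ and $p>2$, then
\[
 \|n^{-d/2}S_{n,d}(g)\|_p\le C_{p,d}\bigl(\|g\|_2+n^{1/p-1/2}\|g\|_p\bigr).
\]
\end{lemma}

For $f\in L^{j+2}$ define
\begin{equation}\label{eq:L}
 L_j(z)=\sum_{r=3}^{3j}\frac{z^r}{r!}
 \sum_{\bA=(A_1,\dots,A_r):\ \ex\le j}\omega^{(j)}(\bA)\,
 \cum\bigl(h_{\ell_1}(A_1),\dots,h_{\ell_r}(A_r)\bigr).
\end{equation}
These cumulants exist by \eqref{eq:finner} with the exponents $m_i^*$. Define
polynomials $P_j$ and $Q_j$ by
\begin{equation}\label{eq:Q}
 \exp\Bigl(\sum_{j\ge1}y^jL_j(z)\Bigr)=1+\sum_{j\ge1}y^jP_j(z),\qquad
 Q_j(z)\phi(z)=P_j\Bigl(-\frac d{dz}\Bigr)\Phi(z).
\end{equation}
The first identity is formal in $y$, and $P_j$ involves only $L_1,\dots,L_j$.
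The function $\Psi_n=\Phi+\phi\sum_{j=1}^{s-1}n^{-j/2}Q_j$ has
Fourier--Stieltjes transform
\[
 \widehat\Psi_n(t)=e^{-t^2/2}\Bigl(1+\sum_{j=1}^{s-1}n^{-j/2}P_j(\ii t)\Bigr).
\]

\subsection{Proof of Theorem \ref{thm:main}}

We first check the assertions about the $Q_j$. If $d$ is even, every excess is
even by \eqref{eq:ex}. So $L_j=0$, and hence $Q_j=0$, for all odd $j$. If
$d=2m+1\ge3$, Lemma~\ref{lem:diag}(ii) leaves $(3m+1)!/(m!)^3$ diagrams in
$L_1$, each with $\omega^{(1)}=(\sqrt{d!}/\|h\|_2)^3/(3m+1)!$. Thus
$L_1(z)=\gamma z^3/6$ and $Q_1(z)=\gamma(1-z^2)/6$.

Rescale $f$ so that $\|h\|_2=1$. All constants below then depend only on $k$
and $\|f\|_{s+2}$. Put
\[
 p=s+2,\qquad K=n^{1/p},\qquad \delta=K/\sqrt n,\qquad
 N=2\lceil(\log n)^{5d}\rceil,
\]
and note that $\delta^p=n^{-s/2}$. By Corollary~\ref{cor:smooth}, it suffices
to prove
\begin{equation}\label{eq:goal}
 |\E e^{\ii tT_n}-\widehat\Psi_n(t)|
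 \le C\delta^p|t|\bigl(e^{-c|t|^{2/d}}+n^{-c}\bigr),\qquad|t|\le t_n .
\end{equation}
We call a quantity \emph{negligible} if it obeys a bound of this form.

\medskip\noindent\textbf{Step 1: truncation.}
Let $\Pi$ be the sum of the Hoeffding projections whose graphs are connected
and have vertex set $[d]$. It preserves symmetry, and $\Pi h=h$. Write
$h=h'+h''$, where
\[
 h'=\Pi(h\one\{|h|\le K\}),\qquad h''=\Pi(h\one\{|h|>K\}).
\]
For $2\le m\le p$ we have $\|h''\|_m\le CK^{1-p/m}=CKn^{-1/m}$. Hence
\begin{equation}\label{eq:trunc}
 \|h'\|_\infty\le CK,\qquad\|h'\|_p\le C,\qquad
 n^{1/m-1/2}\|h''\|_m\le C\delta\quad(2\le m\le p).
\end{equation}
Let $W'=a_{n,d}S_{n,d}(h')$ and $W''=a_{n,d}S_{n,d}(h'')$. Write $T_n=W'+D$
and $D=W''+U$. Lemmas~\ref{lem:ros} and~\ref{lem:mom} give
$\|W''\|_p\le C\delta$ and $\|U\|_p\le Cn^{-1/2}$.

Consider the Taylor remainder
\[
 \mathcal R(x)=e^{\ii x}-\sum_{b=0}^{p-1}\frac{(\ii x)^b}{b!}
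 =\frac{(\ii x)^p}{(p-1)!}\int_0^1(1-\theta)^{p-1}e^{\ii\theta x}\,d\theta .
\]
Since $|\mathcal R'(x)|\le|x|^{p-1}$, H\"older's inequality gives
\[
 \E|\mathcal R(tD)-\mathcal R(tW'')|
 \le C|t|^pn^{-1/2}\delta^{p-1}=C|t|^p\delta^pn^{-1/p},
\]
which is negligible. Since $\|h''\|_2\le C\delta$, the kernels
$h'+\theta h''$ satisfy (A) uniformly in $\theta\in[0,1]$ and large $n$.
Theorem~\ref{thm:cf}, with $B=[n]$ and $u=ta_{n,d}$, yields
\[
 |\E\{\mathcal R(tW'')e^{\ii tW'}\}|
 \le|t|^p\sup_\theta|\E\{(W'')^pe^{\ii t(W'+\theta W'')}\}|
 \le C|t|^p\delta^pe^{-c|t|^{2/d}} .
\]
Consequently,
\begin{equation}\label{eq:step1}
 \E e^{\ii tT_n}-\sum_{b=0}^{p-1}\frac{(\ii t)^b}{b!}\E\{D^be^{\ii tW'}\}
 \quad\text{is negligible.}
\end{equation}

\medskip\noindent\textbf{Step 2: cumulants.}
For $b<p$, let $\kappa_{a,b}$ be the joint cumulant of $a$ copies of the
bounded variable $W'$ and $b$ copies of $D$, with $\kappa_{0,0}=0$. Define the
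polynomial
\[
 \Lambda(z,w)=\sum_{a=0}^{pN}\sum_{b=0}^{p-1}\kappa_{a,b}\frac{z^aw^b}{a!\,b!}
 =\sum_{b=0}^{p-1}\lambda_b(z)w^b .
\]
We claim that for some constant $C_1$ and all complex $|z|\le N$,
\begin{align}
 |\lambda_b(z)|&\le C\delta^b(1+|z|)^{C_1}\qquad(1\le b<p),\label{eq:lam}\\
 \Lambda(z,z)&=\frac{z^2}2+\sum_{j=1}^{s-1}n^{-j/2}L_j(z)
 +O\bigl(\delta^p|z|^2(1+|z|)^{C_1}\bigr).\label{eq:Lam}
\end{align}

A \emph{labelling} of a diagram assigns $g_i\in\{h',h''\}$ to each principal
set and $g_i=h_{\ell_i}$ to each other set. Let $a$ be the number of labels
$h'$, and let $b=r-a$. The \emph{value} of the labelled diagram is
\[
 \mathcal V=\omega_n(\bA)\cum(g_1(A_1),\dots,g_r(A_r)).
\]
Expand $\kappa_{a,b}$ by multilinearity. By degeneracy, a tuple of sets that
covers some vertex exactly once contributes zero. Hence $\Lambda(z,w)$ is the
sum of $\mathcal Vz^aw^b/r!$ over labelled diagrams with $a\le pN$ and $b<p$.
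By Lemma~\ref{lem:diag}(i), only those with $r\le\max(2,3\,\ex)$ matter.

Suppose first that $\ex<s$, with $b$ arbitrary. Then $m_i^*\le p$, and
$\mathcal V=0$ unless $r\le3s$. Combine \eqref{eq:omega}, \eqref{eq:finner},
\eqref{eq:share} and \eqref{eq:trunc}. A label $h'$ contributes a factor at
most $C$, a label $h''$ at most $C\delta$, and a nonprincipal set at most
$Cn^{-1/2}\le C\delta$. Thus
\begin{equation}\label{eq:small}
 |\mathcal V|\le C\delta^b\qquad(\ex<s).
\end{equation}

Suppose next that $\ex\ge s$ and $b<p$. As long as some vertex lies in more
than $p$ of the remaining sets, remove one of these sets that is labelled
$h'$. This is possible because $b<p$. The number of removed sets is at most
$\sum_x(\mu_x-p)_+\le\ex-s$. Assigning the exponent $\infty$ to the removed
sets and $p$ to the others is admissible. So
\[
 |\mathcal V|\le(Cr)^rn^{-\ex/2}K^{\ex-s}=(Cr)^r\delta^p\delta^{\ex-s}.
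\]
For $|z|,|w|\le y\le N$, the terms of $\Lambda(z,w)$ with $\ex\ge s$
therefore have total absolute value at most
\begin{equation}\label{eq:large}
 \delta^p\sum_{r=2}^{pN+p}(Cr^ky)^r\delta^{(r/3-s)_+}
 \le C\delta^py^2(1+y)^{6s}.
\end{equation}
Indeed, for $r>6s$ the summand is at most $(CN^k\delta^{1/6}y)^r$, and
$N^{k+1}\delta^{1/6}\to0$.

Now \eqref{eq:lam} follows from \eqref{eq:small} and from \eqref{eq:large}
with $w=1$. To prove \eqref{eq:Lam}, discard the terms with $\ex\ge s$, and
add those with $\ex<s$ and $b\ge p$. By \eqref{eq:large} and
\eqref{eq:small}, both changes are within the stated error. Every diagram with
$\ex<s$ now carries all its labellings, whose terms sum to
\[
 \frac{z^r}{r!}\,\omega_n(\bA)
 \cum\bigl(h_{\ell_1}(A_1),\dots,h_{\ell_r}(A_r)\bigr).
\]
Since $\Var T_n=1$, the terms with $r=2$ add up to $z^2(1+O(\delta^p))/2$.
For $r\ge3$, insert the expansion \eqref{eq:omega} and use
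Lemma~\ref{lem:diag}(i). This proves \eqref{eq:Lam}.

\medskip\noindent\textbf{Step 3: from cumulants to the characteristic function.}
By \eqref{eq:lam} and \eqref{eq:Lam},
\begin{equation}\label{eq:lam0}
 \lambda_0(z)=z^2/2+o(1)\quad\text{and}\quad\lambda_b(z)=o(1)\quad(1\le b<p),
 \quad\text{uniformly in }|z|\le N .
\end{equation}
For $b<p$, let $M_b(z)=\sum_ac_{a,b}z^a$ be the coefficient of $w^b$ in the
entire function $e^{\Lambda(z,w)}$. The moment--cumulant relations give
\[
 c_{a,b}=\E\{(W')^aD^b\}/(a!\,b!)\qquad(a\le pN).
\]
By \eqref{eq:lam0} and Cauchy's estimate on $|z|=\sqrt N$, $|w|=1$, we have
$|c_{a,b}|\le Ce^{N/2}N^{-a/2}$ for every $a$. As $pN$ is even, the case
$a=pN$, $b=0$ shows that $\|W'\|_{pN}\le C\sqrt N$.

The functions $M_b(\ii t)$ and $\E\{D^be^{\ii tW'}\}/b!$ have the same Taylor
polynomial of degree $N-1$. For $|t|\le t_n=o(\sqrt N)$, their remainders are
at most
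\[
 \sum_{a\ge N}|c_{a,b}||t|^a
 \qquad\text{and}\qquad
 \frac{|t|^N}{N!}\|D\|_p^b\|W'\|_{pN}^N .
\]
Each is at most $(C|t|/\sqrt N)^N\le2^{1-N}|t|$. So \eqref{eq:step1} shows that
$\E e^{\ii tT_n}-\sum_{b<p}M_b(\ii t)(\ii t)^b$ is negligible.

The last sum is the Taylor polynomial of degree $p-1$ of
$w\mapsto e^{\Lambda(\ii t,w)}$, evaluated at $w=\ii t$. Let
$\varrho=\delta^{-1}(1+|t|)^{-C_1}$, which exceeds $2|t|$. On $|w|=\varrho$,
\eqref{eq:lam} and \eqref{eq:lam0} give
$|e^{\Lambda(\ii t,w)}|\le Ce^{-t^2/2}$. By Cauchy's estimate,
\[
 \Bigl|e^{\Lambda(\ii t,\ii t)}-\sum_{b<p}M_b(\ii t)(\ii t)^b\Bigr|
 \le Ce^{-t^2/2}(|t|/\varrho)^p,
\]
which is negligible. Finally, exponentiate \eqref{eq:Lam}. All its terms other
than $z^2/2$ tend to zero uniformly, so \eqref{eq:Q} gives
\[
 |e^{\Lambda(\ii t,\ii t)}-\widehat\Psi_n(t)|
 \le C\delta^pt^2(1+|t|)^Ce^{-t^2/2}.
\]
This proves \eqref{eq:goal}, and with it the theorem.\qed

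\subsection{Proof of Theorem \ref{thm:three}}

Lemma~\ref{lem:diag}(iii) gives $L_1=L_2=0$, so $Q_1=Q_2=0$. Apply
Theorem~\ref{thm:main} with $s=3$.\qed

\subsection{Proof of Theorem \ref{thm:nonnormal}}

Let $p=3s$, and rescale $f$ so that $\|h\|_2^2=d!$. Set $h_{k+1}=0$. Fix $t$
with $|t|\le t_n$. For a finitely supported real sequence $x=(x_v)$, define
\begin{gather*}
 H_\ell(x)=\sum_{|A|=\ell}h_\ell(A)\prod_{v\in A}x_v,\\
 \psi(x)=\E e^{\ii tH_d(x)},\qquad
 \chi(x)=t\,\E\{H_{d+1}(x)e^{\ii tH_d(x)}\}.
\end{gather*}
The functions $\psi$ and $\chi$ are symmetric, and are of class $C^p$ and
$C^{p-1}$ in any finite set of coordinates. If $x_v=0$, each $H_\ell(x)$ is
$\cF_{\{v\}^c}$-measurable, while $\partial_vH_\ell(x)$ has conditional mean
zero given $\cF_{\{v\}^c}$. Hence
\begin{equation}\label{eq:vanish}
 \partial_v\psi=\partial_v\chi=0\qquad\text{on }\{x_v=0\}.
\end{equation}

Put $\epsilon=n^{-1/2}$. Let $\mathcal K_n$ be the set of
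$x\in[-\epsilon,\epsilon]^{2n}$ with at least $n-2$ coordinates in
$\{\pm\epsilon,\pm\epsilon/\sqrt2\}$. On $\mathcal K_n$, Lemma~\ref{lem:mom}
bounds the $L^p$ norms of $H_\ell$ and of its partial derivatives by $C$. Each
derivative of $\psi$ of order $1,\dots,p$, and of $\chi$ of order
$0,\dots,p-1$, is a linear combination of boundedly many terms
$t^q\E\{\zeta_1\cdots\zeta_qe^{\ii tH_d}\}$. Here $1\le q\le p$, and each
$\zeta_i$ is some $H_\ell$ or one of its derivatives. Apply
Theorem~\ref{thm:cf}, with $B$ a set of at least $(n-2)/4$ coordinates that
share one of the four values above. All these derivatives are then
\begin{equation}\label{eq:der}
 O(\vartheta)\ \text{ on }\mathcal K_n,\qquad\text{where }
 \vartheta=|t|\exp(-c|t|^{2/d}).
\end{equation}
All points and segments used below lie in $\mathcal K_n$.

\medskip\noindent\textbf{Step 1: parity in case (ii).}
Let $y\in\{0,\epsilon,\epsilon/\sqrt2\}^{2n}$ have at least $n-1$ nonzero
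coordinates, and let $y_v=0$. We claim that
\begin{equation}\label{eq:parity}
 |\chi(y)|+|\partial_v^3\psi(y)|\le C\epsilon\vartheta .
\end{equation}
Let $\Theta$ be $\chi$ or $\partial_v^3\psi$. Since $d$ is even,
$\Theta(-y)=-\Theta(y)$. For $w\ne v$, \eqref{eq:vanish} gives
$\partial_w\Theta=0$ on $\{x_w=0\}$. By Taylor's formula and \eqref{eq:der},
reversing the sign of one nonzero coordinate therefore changes $\Theta$ by
$O(\epsilon^3\vartheta)$. Reversing all of them in turn gives
$2|\Theta(y)|\le Cn\epsilon^3\vartheta$, which is \eqref{eq:parity}.

\medskip\noindent\textbf{Step 2: splitting the weights.}
Let $x^{(n)}$ have its first $n$ coordinates equal to $n^{-1/2}$ and all
others zero. We pass from $x^{(n)}$ to $x^{(2n)}$ in $n$ moves. Move $v$
changes $(x_v,x_{n+v})$ from $(\epsilon,0)$ to
$(\epsilon/\sqrt2,\epsilon/\sqrt2)$. Let $y$ be the current vector with these
two coordinates set to zero. By \eqref{eq:vanish} and symmetry, Taylor's
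formula in these two coordinates reads
\[
 \psi(x)=\psi(y)+\sum_{j=2}^{s+1}\frac{\partial_v^j\psi(y)}{j!}
 (x_v^j+x_{n+v}^j)+O(\epsilon^{s+2}\vartheta).
\]
The move preserves the quadratic term. In case (ii), the cubic term is
$O(\epsilon^4\vartheta)$ by \eqref{eq:parity}. In both cases, therefore,
$|\psi(x^{(n)})-\psi(x^{(2n)})|\le Cn^{-s/2}\vartheta$.

By \eqref{eq:T}, $\|T_n-H_d(x^{(n)})\|_2\to0$, so
$\psi(x^{(n)})\to\E e^{\ii tZ}$. Summing over $n,2n,4n,\dots$ gives
\begin{equation}\label{eq:limit}
 |\psi(x^{(n)})-\E e^{\ii tZ}|\le Cn^{-s/2}\vartheta .
\end{equation}
Also, letting $n\to\infty$ in Theorem~\ref{thm:cf} with $q=0$ gives
$|\E e^{\ii tZ}|\le C\exp(-c|t|^{2/d})$ for every real $t$. In particular,
$Z$ has a bounded density.

\medskip\noindent\textbf{Step 3: the nonprincipal terms.}
Let $D=T_n-H_d(x^{(n)})$. By \eqref{eq:T} and Lemma~\ref{lem:mom},
$D=b_nH_{d+1}(x^{(n)})+D'$ with a number $|b_n|\le C\epsilon$ and with
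$\|D'\|_3\le C/n$. Expand $e^{\ii tD}$ to second order, and apply
Theorem~\ref{thm:cf} to the terms containing $D'$ and $D^2$. This gives
\[
 \E e^{\ii tT_n}=\psi(x^{(n)})+\ii b_n\chi(x^{(n)})
 +O(\vartheta/n)+O(|t|^3n^{-3/2}).
\]
The second term is $O(n^{-s/2}\vartheta)$, by \eqref{eq:der} in case (i) and
by \eqref{eq:parity} in case (ii). The theorem follows from \eqref{eq:limit}
and Corollary~\ref{cor:smooth}.\qed

\section{Proofs of other results}

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $k=d$, let the $Y_e$ be uniform on $\{-1,1\}$, and put
$g(A)=\prod_{e\in\binom A2}Y_e$. In both examples the only support graph is
the complete graph on $d$ vertices, and $\sigma_n$ has order $n^{d/2}$.

For (i), take $f=g$ if $d\ge2$, and $f=X_1$ uniform on $\{-1,1\}$ if $d=1$.
Then $S_{n,d}(f)$ is an integer, and it lies in $[-2\sigma_n,2\sigma_n]$ with
probability at least $3/4$. This gives the atom.

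For (ii), choose $a$ with $\max(2,q)<a<s+2$. Let $X_1$ be symmetric with
$\P[|X_1|>x]=x^{-a}$ for $x\ge1$, and take $f(A)=g(A)\sum_{i\in A}X_i$. Then
$S_{n,d}(f)=\sum_iX_i\zeta_i$, where $\zeta_i=\sum_{A\ni i}g(A)$. We have
$\E\zeta_i^2=\binom{n-1}{d-1}$, and $\|\zeta_i\|_4\le C\|\zeta_i\|_2$ by
Lemma~\ref{lem:mom} (trivially if $d=1$). The Paley--Zygmund inequality gives
$\P[|\zeta_i|\ge\|\zeta_i\|_2/2]\ge c$. So with probability at least $c/2$,
at least $cn/2$ of these events occur. Given the edge variables, the
$X_i\zeta_i$ are independent and symmetric. L\'evy's inequality therefore
gives
\[
 \P[|T_n|>\log n]\ge\tfrac12\P\bigl[\max_i|X_i\zeta_i|>\sigma_n\log n\bigr]
 \ge cn^{1-a/2}(\log n)^{-a}.
\]
This is of larger order than $n^{-s/2}$. The tails beyond $\pm\log n$ of any
expansion as in \eqref{eq:main} decay faster than every power of $n$.\qed

\subsection{Proof of Theorem \ref{thm:graphon}}

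The components of $f([k])$ whose graph is the single edge $\{1,2\}$ sum to
\[
 \bigl(\xi_{1,2}-\kappa(X_1,X_2)\bigr)
 \sum_{H\cong F:\ \{1,2\}\in E(H)}
 \E\Bigl\{\prod_{\{i,j\}\in E(H)\setminus\{\{1,2\}\}}\kappa(X_i,X_j)
 \Bigm|X_1,X_2\Bigr\}.
\]
This is nonzero because $0<\kappa<1$. Regularity means that $h_1=0$. So $d=2$,
the edge is a principal support graph, and Theorem~\ref{thm:nonnormal}(ii)
applies.\qed

\subsection{Proof of Theorem \ref{thm:induced}}

Here $f$ is the indicator that the graph on $[k]$ is isomorphic to $F$. Let
$\tilde\xi_e=(\xi_e-\rho)/\sqrt{\rho(1-\rho)}$. The Hoeffding components of
$f$ are multiples of the products $\prod_{e\in E}\tilde\xi_e$. Each
coefficient is $\E f$ times the average of that product over the copies of $F$
on $[k]$. Since $\bar e=\rho$, we get $h_1=h_2=0$, and $h_3$ is a positive
multiple of
\[
 \alpha(\tilde\xi_{1,2}\tilde\xi_{1,3}+\tilde\xi_{1,2}\tilde\xi_{2,3}
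 +\tilde\xi_{1,3}\tilde\xi_{2,3})
 +\beta\,\tilde\xi_{1,2}\tilde\xi_{1,3}\tilde\xi_{2,3}.
\]
In case (i), only the three 2-stars centered at $o$ contribute to
\eqref{eq:gamma}. Hence $\gamma=6^{3/2}\alpha^3(3\alpha^2+\beta^2)^{-3/2}$,
and Corollary~\ref{cor:rate} applies. In case (ii), $\alpha=0$ and
$\beta=\bar t-\rho^3\ne0$. The triangle is then the only principal support
graph, and Theorem~\ref{thm:three} applies.\qed

\appendix
\section{Proofs of some lemmas}

\subsection{Proof of Lemma \ref{lem:mom}}

By the inequalities of Burkholder and Minkowski, martingale differences $D_j$
satisfy $\|\sum_jD_j\|_p^2\le C_p\sum_j\|D_j\|_p^2$. For $|B|\le\ell$, let
$Z_B$ be the sum of $c_Ag(A)$ over the sets $A$ whose $|B|$ largest elements
form $B$. If $|B|<\ell$, then $Z_B=\sum_{v<\min B}Z_{B\cup\{v\}}$, with
$\min\emptyset=\infty$. By degeneracy, the summands are martingale differences
for the filtration $(\cF_{[v]\cup B})_v$. Apply the inequality $\ell$ times,
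starting from $B=\emptyset$.\qed

\subsection{Proof of Lemma \ref{lem:diag}}

By multilinearity, we can choose a Hoeffding component $\zeta_i$ of each
$g_i(A_i)$ such that $\cum(\zeta_1,\dots,\zeta_r)\ne0$. Its graph $G_i$ has
vertex set $A_i$. Two properties follow.
\begin{enumerate}
\item[(a)] Each edge of $G_i$ is an edge of another $G_j$. Otherwise every
joint moment containing $\zeta_i$ would vanish.
\item[(b)] The $\zeta_i$ do not split into two nonempty independent families.
\end{enumerate}
Let $M=\{x:\mu_x\ge3\}$. A vertex $x\in A_i\setminus M$ lies in exactly one
other set $A_j$. By (a), all its neighbours in $G_i$ also lie in $A_j$. This
gives a third property.
\begin{enumerate}
\item[(c)] If $G_i-M$ is nonempty and connected, there is a unique $j(i)\ne i$
such that $A_{j(i)}$ contains $A_i\setminus M$. This set also contains all
$G_i$-neighbours of $A_i\setminus M$.
\end{enumerate}

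(i) At most $\sum_{x\in M}\mu_x\le3\sum_x(\mu_x-2)$ sets meet $M$. Let $A_i$
be a principal set that misses $M$. By (c), $A_i\subset A_{j(i)}$, and $A_i$
meets no third set. If $A_{j(i)}$ were principal, the two sets would coincide
and be disjoint from all others. This contradicts (b), since $r\ge3$. So the
principal sets missing $M$ are disjoint subsets of nonprincipal sets, and
\[
 r\le3\sum_x(\mu_x-2)+\sum_{j:\,\ell_j>d}\Bigl(1+\frac{\ell_j}d\Bigr)
 \le3\,\ex .
\]

(ii) By (i), $r=3$. If there were a nonprincipal set, it would be unique and
of size $d+1$, and $M$ would be empty. By the proof of (i) it would contain
two disjoint principal sets, which is impossible for $d\ge2$. So all three
sets are principal, one vertex lies in all of them, and every other vertex
lies in exactly two. Each pair of sets must then share $(d-1)/2$ further
vertices.

(iii) Suppose that $\ex\le2$, and let $\nu$ be the number of nonprincipal
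sets. Then $|M|+\nu\le2$, so there is a principal set. Let $A_i$ be any
principal set. By hypothesis, $G_i-M$ is nonempty and connected. For
$x\in A_i\cap M$, the graph $G_i-(M\setminus\{x\})$ is also connected, so $x$
has a neighbour outside $M$. By (c), $A_i\subset A_{j(i)}$.

Suppose first that $A_{j(i)}$ is principal for some principal $A_i$. The two
sets coincide and meet the others only in $M$. The $\zeta$'s depend only on
edge variables, so (b) forces $|M|=2$, and hence $\nu=0$. But then
$i\mapsto j(i)$ groups all the sets into identical pairs. All multiplicities
are even, and $\ex\ge2|M|=4$, a contradiction.

So every principal set lies in a nonprincipal one. If $\nu=1$, two principal
sets lie in the same nonprincipal set $A_j$. They share at least $2d-\ell_j$
vertices, all of which are in $M$. Thus $\ex\ge(2d-\ell_j)+(\ell_j-d)=d\ge3$,
a contradiction.

If $\nu=2$, then $M=\emptyset$, and for a principal $A_i$ we have
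$A_{j(i)}=A_i\cup\{x\}$ with $x\notin A_i$. Since $f$ does not depend on the
vertex variables, $G_{j(i)}$ has no isolated vertex. It therefore has an edge
$\{x,y\}$ with $y\in A_i$. The only sets containing $y$ are $A_i$ and
$A_{j(i)}$, so this edge violates (a).\qed

\subsection{Proof of Lemma \ref{lem:ros}}

Write $Z(g)=n^{-d/2}S_{n,d}(g)$, and fix an even integer $r>p$. First let $g$
be bounded. By degeneracy, $\E Z(g)^r$ is the sum of
$\binom nvn^{-rd/2}\E\prod_ig(A_i)$ over the diagrams consisting of $r$
principal sets. Finner's inequality and \eqref{eq:share} give
\begin{equation}\label{eq:even}
 \E Z(g)^r\le C\max_{2\le m\le r}\bigl(n^{1/m-1/2}\|g\|_m\bigr)^r
 \le C\bigl(\|g\|_2^r+n^{1-r/2}\|g\|_r^r\bigr).
\end{equation}
The last step holds because $n^{1/m}\|g\|_m$ is log-convex in $1/m$.

For general $g$ we use the Marcinkiewicz interpolation argument. Let $\Pi_0$
be the sum of the Hoeffding projections whose graphs have vertex set $[d]$.
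For $y>0$, write
\[
 g=\Pi_0(g\one\{|g|\le y\sqrt n\})+\Pi_0(g\one\{|g|>y\sqrt n\}).
\]
Apply \eqref{eq:even} to the first part and orthogonality to the second. By
Markov's inequality,
\begin{multline*}
 \P[|Z(g)|>y]\le Cy^{-r}\|g\|_2^r
 +Cy^{-r}n^{1-r/2}\,\E\bigl\{|g|^r\one\{|g|\le y\sqrt n\}\bigr\}\\
 +Cy^{-2}\,\E\bigl\{g^2\one\{|g|>y\sqrt n\}\bigr\}.
\end{multline*}
Integrate against $py^{p-1}\,dy$ over $y\ge\|g\|_2$, recalling that $2<p<r$.
The first term gives $C\|g\|_2^p$. By Fubini's theorem, each of the others
gives at most $Cn^{1-p/2}\E|g|^p$. The range $y<\|g\|_2$ contributes at most
$\|g\|_2^p$ to $\E|Z(g)|^p$.\qed

\end{document}
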